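\documentclass{scrartcl}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{proofofclaim}{\noindent\emph{Proof of the claim.} }{\hfill$\diamond$\medskip}

\newcommand{\TC}{\textsc{Temporal Coloring}}
\newcommand{\SW}{\textsc{SW-Temp.\ Coloring}}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
#1\\[1mm]\textbf{Input:} #2\\\textbf{Question:} #3\end{minipage}}\medskip}

\begin{document}
\title{Tight Running Time Bounds for\\ Sliding Window Temporal Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In sliding window temporal coloring, the vertices of a time-varying graph receive one of $k$ colors at each time step. Whenever an edge occurs in a window of $\Delta$ consecutive steps, its endpoints must get different colors at one of its occurrences in that window. For $n$ vertices and lifetime $T$, Mertzios, Molter and Zamaraev gave an $O(k^{4\Delta n}T)$-time algorithm, a second algorithm that is doubly exponential in $n$ for every $\Delta$, and a $2^{\Omega(n)}$ lower bound under the Exponential Time Hypothesis (ETH). We determine the optimal exponent under ETH, up to a constant factor, in the whole range $2\le k<n$ and $\Delta\ge2$. It is
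\[
(n-k)\cdot\min\{\Delta,\,n/k\}\cdot\log\bigl(1+\min\{k,\,n-k\}\bigr).
\]
In particular, the problem can be solved in $2^{O(n^2)}T$ time for every window length, and this is optimal already for two colors and one window. For fixed $k$ and $\Delta$ we also determine the base of the exponential up to a factor of two: $(2k^{\Delta-1})^n$ is achievable, while $(k^{\Delta-1}-\varepsilon)^n$ would refute the Strong ETH.
\end{abstract}

\section{Introduction}\label{sec:intro}

The links of a wireless, social or transport network come and go, and many questions about such a network cannot be answered from a single picture of it. A standard model, going back to Kempe et al.~\cite{KKK}, fixes the vertices and lists the times at which each edge is present.

\begin{definition}[Temporal Graph]
A \emph{temporal graph} with \emph{lifetime} $T$ consists of a graph $G=(V,E)$ and a map $\lambda$ that gives each edge $e$ a nonempty set $\lambda(e)\subseteq\{1,\dots,T\}$ of time slots.
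\end{definition}

Mertzios, Molter and Zamaraev~\cite{MMZ} carried graph coloring over to this model. In their problem \textsc{Sliding Window Temporal Coloring} (\SW), vertices may change their colors at will. An edge need not be properly colored each time it is present, but only once in each window of $\Delta$ consecutive slots in which it occurs. For example, if colors are radio channels and two nearby agents can talk only while they broadcast on different channels, then a solution lets all agents that meet exchange information regularly. The case of a single window is called \TC.

They proved that the problem is NP-hard for $k=\Delta=2$ and $T=3$, where $k$ is the number of colors, and they gave two exact algorithms. The first takes $O(k^{4\Delta n}T)$ time on $n$ vertices. The second shows fixed-parameter tractability in $n$ alone. It reduces each window to $2^{O(n^2)}$ nonempty snapshots and then runs the first algorithm, so it is doubly exponential in $n$. Their hardness proof excludes time $2^{o(n)}$ under ETH. These bounds match when $k$ and $\Delta$ are constants, but they do not show how the exponent depends on $k$ and $\Delta$.

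Marino and Silva~\cite{MS} went on to study how the problem depends on how long and how often edges are present. Other temporal coloring problems constrain the changes between consecutive colorings~\cite{AMS,INRR}. For the related sliding window vertex cover problem, Akrida et al.~\cite{AMSZ} gave a dynamic program over the choices made in one window, and Hamm et al.~\cite{HKMS} gave one that is exponential in the number $m$ of edges. In the same spirit, storing the last time each edge was properly colored solves \SW\ with $\Delta^{O(m)}$ states. We know of no earlier lower bound for \SW\ with an exponent superlinear in $n$, and of no published improvement of the two algorithms of~\cite{MMZ}.

\subsection{Our Contribution.}

For $2\le k<n$ and $\Delta\ge2$ let
\[
\Phi(n,k,\Delta)=(n-k)\cdot\min\{\Delta,\,n/k\}\cdot\log\bigl(1+\min\{k,\,n-k\}\bigr).
\]
Our main result, Theorem~\ref{thm:main}, says that \SW\ can be solved in $2^{O(\Phi)}n^{O(1)}T$ time, and that under ETH this exponent is optimal throughout the range. There are three regimes.

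\begin{center}
\begin{tabular}{llll}
\toprule
Range & Optimal exponential factor & Algorithm & Reduction\\
\midrule
$k\le n/2$, $\Delta\le n/k$ & $k^{\Theta(\Delta n)}$ & Theorem~\ref{thm:dp} & Theorem~\ref{thm:reduction}\\
$k\le n/2$, $\Delta\ge n/k$ & $k^{\Theta(n^2/k)}$ & Theorem~\ref{thm:edges} & Theorem~\ref{thm:reduction}\\
$n/2\le k<n$ & $(n-k+1)^{\Theta(n-k)}$ & Theorem~\ref{thm:many} & Theorem~\ref{thm:reduction}\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:TC} contains the central reduction, which uses only one window. It shows that trying all $k^{nT}$ colorings is essentially optimal for \TC\ as long as $2\le T\le n/k$ and $k$ is at most a small constant times $n$. Thus two snapshots can already require time $2^{\Omega(n\log n)}$, whereas one snapshot can be colored optimally in $2^nn^{O(1)}$ time~\cite{BHK}.

In Section~\ref{sec:SW} we extend the reduction to all $k$ and give the matching algorithms. The main one runs in $k^{O(m/k)}n^{O(1)}T$ time whatever the window length, which replaces the doubly exponential bound of~\cite{MMZ} by $2^{O(n^2)}$. We also lower their bound $k^{4\Delta n}$ to $2^nk^{(\Delta-1)n}$, and we show that the coefficient $\Delta-1$ is optimal under the Strong ETH (Theorems~\ref{thm:dp} and~\ref{thm:seth}).

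The reductions build on several known ideas. Cygan et al.~\cite{CFG} group the vertices of a bounded-degree \textsc{3-Coloring} instance in a balanced way, and encode the colors of the groups by a permutation, to obtain $2^{\Omega(n\log n)}$ lower bounds. Kowalik, Lauri and Soca{\l}a~\cite{KLS} and Kowalik and Soca{\l}a~\cite{KS} pack a sparse instance into a dense graph with far fewer vertices. Our packing step is a variant of the greedy argument for harmonious colorings~\cite{ML}. The Strong ETH reduction follows the pattern of Lokshtanov, Marx and Saurabh~\cite{LMS}, in which an assignment is carried past a long sequence of clause tests.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. Logarithms are binary unless a base is shown. For a temporal graph $(G,\lambda)$ with $G=(V,E)$, put $n=|V|$ and $m=|E|$. An edge $e$ is \emph{active} at slot $t$ if $t\in\lambda(e)$. The edges active at $t$ form the set $E_t$, and $(V,E_t)$ is the \emph{snapshot} at $t$. In~\cite{MMZ} the last snapshot is required to be nonempty. Our reductions respect this, and our algorithms do not need it.

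\subsection{\textsc{Temporal Coloring.}}

A \emph{temporal $k$-coloring} is a sequence $\phi=(\phi_1,\dots,\phi_T)$ of maps $\phi_t\colon V\to[k]$. It \emph{cuts} the edge $\{u,v\}$ at $t$ if this edge is active at $t$ and $\phi_t(u)\ne\phi_t(v)$. Permuting the colors within one slot does not change which edges are cut.

\problembox{\TC}{A temporal graph and an integer $k$.}{Is there a temporal $k$-coloring that cuts every edge at least once?}

\subsection{\textsc{Sliding-Window Temporal Coloring.}}

Let $\Delta\le T$. The \emph{windows} are the intervals $W_t=[t,t+\Delta-1]$ with $t\in[T-\Delta+1]$. A \emph{demand} is a pair $(e,W)$ of an edge and a window with $W\cap\lambda(e)\neq\emptyset$. It is \emph{met} if $e$ is cut at some slot of $W$.

\problembox{\SW}{A temporal graph with lifetime $T$, and integers $k$ and $\Delta\le T$.}{Is there a temporal $k$-coloring that meets all demands?}

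We call such a coloring a \emph{solution}. \TC\ is the case $\Delta=T$. An edge $e$ is \emph{forced} at $t$ if $W\cap\lambda(e)=\{t\}$ for some window $W$; every solution then cuts $e$ at $t$. We assume $2\le k<n$ and $\Delta\ge2$. The problem is trivial for other $k$, and for $\Delta=1$ it is static coloring of each snapshot.

\subsection{Hypotheses and Tools.}

ETH states that for some $\delta>0$, \textsc{3-SAT} on $N$ variables has no $O(2^{\delta N})$-time algorithm. The Strong ETH (SETH) states that for each $\delta>0$ there is a $w$ such that $w$-\textsc{SAT} has no $O(2^{(1-\delta)N})$-time algorithm~\cite{IP,IPZ}. Besides Hall's theorem and Bertrand's postulate, we use two published results.

\begin{lemma}[see \cite{CFG}]\label{lem:eth}
Unless ETH fails, \textsc{3-Coloring} on $N$-vertex graphs of maximum degree at most four has no $2^{o(N)}$-time algorithm.
\end{lemma}

\begin{lemma}[Haxell \cite{Haxell}]\label{lem:haxell}
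Let $d\ge1$. If the vertices of a graph of maximum degree at most $d$ are partitioned into sets of size at least $2d$, then some independent set contains a vertex from each of these sets.
\end{lemma}

\section{\TC}\label{sec:TC}

In this section we compress \textsc{3-Coloring} so that a typical vertex carries $\Omega(\log k)$ bits in each slot. The bits are stored in permutations, using the following lemma.

\begin{lemma}\label{lem:labels}
Let $p$ be an odd prime, $P=p^2$, $g=\binom p2$ and $r=\lfloor\log_3p\rfloor$. In time polynomial in $p$ one can compute maps $h_1,\dots,h_g\colon[P]\to[3]^r$ such that for all $x_1,\dots,x_g\in[3]^r$ there are distinct $z_1,\dots,z_g\in[P]$ with $h_j(z_j)=x_j$ for every $j$.
\end{lemma}
\begin{proof}
Since $3^r\le p$, it suffices to find maps $\mathbb Z_p^2\to\mathbb Z_p$ with this property and to compose them with a surjection onto $[3]^r$. Choose $g$ distinct pairs $(\alpha_j,\beta_j)\in\mathbb Z_p^2$ and put $h_j(u,v)=v-\alpha_ju^2-\beta_ju$. The sets $h_j^{-1}(x_j)$ are graphs of distinct polynomials of degree at most two. So each has $p$ points, and any two share at most two points.

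Take $d\ge1$ of these sets, let $U$ be their union, and let $\nu(z)$ be the number of them that contain $z$. By the Cauchy--Schwarz inequality,
\[
(dp)^2\le|U|\sum_z\nu(z)^2\le|U|\cdot d\,\bigl(p+2(d-1)\bigr)\le|U|\cdot dp^2 .
\]
Hence $|U|\ge d$, and Hall's theorem gives distinct representatives.
\end{proof}

\begin{theorem}\label{thm:core}
There is a constant $C\ge1$ with the following property. Given an $N$-vertex graph $H$ of maximum degree at most four, an integer $\ell\ge1$ and an odd prime $p$, one can construct in time polynomial in $N+\ell+p$ an instance of \TC\ with lifetime $2\ell$, with $q=p^{40}$ colors, and with at most
\[
C\Bigl(\frac N{\ell\log p}+\ell q^2\Bigr)
\]
vertices, which is a yes-instance if and only if $H$ is 3-colorable.
\end{theorem}
\begin{proof}
Let $P,g,r$ and $h_1,\dots,h_g$ be as in Lemma~\ref{lem:labels}. Note that $g<P\le3g$. We first translate $H$ into a system of \emph{tokens}, each of which is colored in just two slots. We then pack many tokens into each vertex.

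\medskip\emph{Half-edges:} A \emph{half-edge} is a pair $(v,e)$ with $v\in e\in E(H)$. Two distinct half-edges are \emph{left partners} if they have the same vertex, and \emph{right partners} if they have the same edge. Each half-edge has at most four partners. Clearly $H$ is 3-colorable if and only if the half-edges can be given values in $[3]$ so that left partners have equal values and right partners have different values. Call such values \emph{valid}.

Compute a proper 5-coloring $\gamma$ of $H$ greedily, and number the edges at each vertex with distinct elements of $[4]$. The \emph{direction} of $(v,e)$ is the pair in $I=[5]\times[4]$ formed by $\gamma(v)$ and the number of $e$ at $v$. Partners have different directions. The first entries of the two directions agree for left partners and differ for right partners.

Our set of colors is the grid $Q=[P]^I$, which has $P^{20}=q$ points. A \emph{line} in direction $i\in I$ is a set of $P$ points that agree outside coordinate $i$. Two lines in different directions share at most one point.

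\medskip\emph{Sites:} The slots $1,\dots,\ell$ are \emph{left} slots and the other $\ell$ slots are \emph{right} slots. A left (right) \emph{site} is a pair of a left (right) slot and a color in $[g]^I$. There are $R=\ell g^{20}$ sites on each side. We assign a left site to each vertex of $H$ and a right site to each edge of $H$, so that each half-edge gets a pair of sites. We claim that this can be done with at most $8N/R^2+10$ half-edges on every pair.

Spread the vertices evenly, so that each left site has at most $4\lceil N/R\rceil$ half-edges. Then place the edges one by one. Call a pair of sites \emph{full} if it already has more than $\theta=8\lceil N/R\rceil/R$ half-edges. Each left site is in fewer than $R/2$ full pairs. So for the next edge some right site forms a full pair with neither of the sites of its endpoints, and we use that site. In the end each pair has at most $\theta+2\le8N/R^2+10$ half-edges.

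\medskip\emph{Words and pools:} The \emph{type} of a half-edge is the tuple $(i,t,t',a,b)$ given by its direction $i$, its left site $(t,a)$ and its right site $(t',b)$. For every possible type, split its half-edges into exactly $\mu=\lceil(8N/R^2+10)/r\rceil$ sequences of length at most $r$. These sequences, which may be empty, are called \emph{words}.

Fix $i,t,t'$. Call two pairs $(a,b)$ and $(a',b')$ in $[g]^I\times[g]^I$ equivalent if $a$ and $a'$ agree outside coordinate $i$, so do $b$ and $b'$, and $b_i-a_i\equiv b'_i-a'_i\pmod g$. An equivalence class consists of $g$ pairs $(a^1,b^1),\dots,(a^g,b^g)$, which we number so that $a^j_i=j$. For $g<j\le P$, obtain $a^j$ and $b^j$ from $a^1$ and $b^1$ by changing coordinate $i$ to $j$. Then each of $a^1,\dots,a^P$ and $b^1,\dots,b^P$ enumerates a line in direction $i$ without repetition.

For each class and each $\nu\in[\mu]$ we form a \emph{pool}. It consists of the words $w_1,\dots,w_g$, where $w_j$ is the $\nu$th word of type $(i,t,t',a^j,b^j)$. The pool has direction $i$, slots $t$ and $t'$, and \emph{list} $\{(a^j,b^j):j\in[P]\}$. Every word lies in exactly one pool.

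\medskip\emph{Tokens:} Each pool gets $P$ tokens of its own, identified with $[P]$. For the half-edges of $w_j$, token $z$ \emph{proposes} the values given by the first $|w_j|$ entries of $h_j(z)$. So a token proposes a value for every half-edge in its pool. We join two tokens
\begin{itemize}
\item by a \emph{left link} if they are in the same pool, or if they propose different values for two left partners, one from each of their pools;
\item by a \emph{right link} if they propose equal values for two right partners, one from each of their pools.
\end{itemize}
Tokens with a left (right) link have the same left (right) slot, which we call the slot of the link. No two tokens have both kinds of link, as the first entries of their directions show. A \emph{token coloring} gives each token a pair (left color, right color) from the list of its pool, so that left-linked tokens have different left colors and right-linked tokens have different right colors.

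\begin{claim}\label{claim:tokens}
A token coloring exists if and only if $H$ is 3-colorable.
\end{claim}
\begin{proofofclaim}
($\Rightarrow$): The $P$ tokens of a pool have distinct left colors, so each pair on the list is used exactly once. Let the token with pair $(a^j,b^j)$ \emph{represent} $w_j$, and give each half-edge the value proposed by the representative of its word. Two left partners lie in different pools and have the same left site. Their representatives therefore have the same left color and are not left-linked, so the two values are equal. In the same way, right partners get different values.

($\Leftarrow$): Take valid values. By Lemma~\ref{lem:labels}, each pool has distinct tokens $z_1,\dots,z_g$ such that $z_j$ proposes these values on $w_j$. Give $z_j$ the pair $(a^j,b^j)$, and give the remaining pairs bijectively to the remaining tokens. This satisfies the links inside pools.

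Suppose that tokens $z$ and $z'$ have the same left color and are left-linked because of the left partners $\alpha$ and $\alpha'$. The left colors of their two pools form lines in different directions. Both lines contain the color of the common left site of $\alpha$ and $\alpha'$, so this must be the left color of $z$ and $z'$. Hence $z$ and $z'$ are the tokens chosen for the words that contain $\alpha$ and $\alpha'$. But then they propose equal values for $\alpha$ and $\alpha'$, a contradiction. The argument for right links is the same.
\end{proofofclaim}

Each slot belongs to $20\ell g^{39}\mu$ pools. Since $\mu\le8N/(rR^2)+11$ and $g^{40}\le q^2$, the number $M$ of tokens per slot satisfies
\[
M\le60\,\ell g^{40}\mu\le\frac{480N}{\ell r}+660\,\ell q^2 .
\]
A pool has at most $gr$ half-edges, so a token has at most $P+4grP\le q$ links.

\medskip\emph{Hosts:} Create $2M+(\ell+1)q^2$ vertices, called \emph{hosts}. We place the tokens on hosts one by one, keeping the following properties:
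\begin{enumerate}
\item[(a)] tokens on the same host have no slot in common;
\item[(b)] two tokens that are linked to a common token, placed or not, are on different hosts;
\item[(c)] no two links join the same pair of hosts.
\end{enumerate}
For the next token $z$, property (a) excludes fewer than $2M$ hosts and (b) excludes at most $q^2$. The placed tokens linked to $z$ lie on at most $q$ hosts, which are pairwise distinct by (b). Each of these hosts carries at most $\ell$ tokens by (a), so it is already joined to at most $\ell q$ hosts. Thus (c) excludes at most $\ell q^2$ hosts, and some host remains for $z$.

Turn each link into an edge between the two hosts, which are distinct by (a). This edge is active only at the slot of the link. The left and right colors of a token are now the colors of its host at its two slots. By (a), different tokens never use the same host at the same slot.

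\medskip\emph{Lists:} For each slot $\tau$ add a clique $\{u_{\tau,a}:a\in Q\}$ that is active only at $\tau$. For each left slot $t$ and all $a,b\in Q$ add a vertex $d_{t,a,b}$. For every left slot $\tau$, join it to all $u_{\tau,a'}$ with $a'\ne a$. For every right slot $\tau$, join it to all $u_{\tau,b'}$ with $b'\ne b$. These edges are also active only at $\tau$. Up to permuting the colors in each slot, all these edges are cut if and only if each $u_{\tau,a}$ has color $a$ at $\tau$, and each $d_{t,a,b}$ has color $a$ at all left slots and color $b$ at all right slots.

Finally, for every token with slots $t,t'$ and every pair $(a,b)\in Q^2$ that is not on its list, join its host to $d_{t,a,b}$ by an edge that is active exactly at $t$ and $t'$. By (a), no edge is created twice. This edge is cut if and only if the token does not have the pair $(a,b)$.

The instance therefore has a solution if and only if a token coloring exists, and Claim~\ref{claim:tokens} applies. It has $2M+(2\ell+1)q^2+2\ell q$ vertices, which is within the stated bound because $r=\Theta(\log p)$.
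\end{proof}

Next we adjust the construction to prescribed values of $n$, $k$ and $T$.

\begin{theorem}\label{thm:TC}
There are constants $c'>0$ and $C'\ge2$ with the following property. Let $n,k,\Delta\ge2$ with $k\le n/C'$, and let $H$ have maximum degree at most four and $N\le c'n\min\{\Delta,n/k\}\log k$ vertices. In time polynomial in $n+\Delta$ one can construct an instance of \TC\ with $n$ vertices, $k$ colors and lifetime $\Delta$, which is a yes-instance if and only if $H$ is 3-colorable.
\end{theorem}
\begin{proof}
The following operations preserve the answer to an instance of \TC.
\begin{itemize}
\item \emph{Raising} the number of colors from $q$ to $q'\ge q$. For each slot $t$, add a clique on $q'-q$ new vertices and join it to all old vertices, with all these edges active only at $t$.
\item \emph{Splitting} $k^j$ colors into $k$ colors. Replace each snapshot by $j$ copies, and read a color as a $j$-tuple over $[k]$. (The case $k=j=2$ is used in~\cite{MMZ}.)
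\item \emph{Padding} with isolated vertices and with empty snapshots at the start.
\end{itemize}
We distinguish three cases.

If $k\ge3^{80}$, let $p$ be the largest prime with $p^{80}\le k$. Then $q^2\le k$, and $\log p=\Omega(\log k)$ by Bertrand's postulate. Apply Theorem~\ref{thm:core} with $\ell=\min\{\lfloor\Delta/2\rfloor,\lfloor n/(C'k)\rfloor\}$ and raise the number of colors to $k$.

If $k<3^{80}$ and $\Delta\ge128$, apply Theorem~\ref{thm:core} with $p=3$ and $\ell=\min\{\lfloor\Delta/128\rfloor,\lfloor n/(C'k)\rfloor\}$. Raise the number of colors to $k^{64}\ge2^{64}>3^{40}$ and split. The lifetime becomes $128\ell$.

If $k<3^{80}$ and $\Delta<128$, put $\ell=1$ and regard $H$ as an instance with one slot and three colors. Raise the number of colors to $k^2$ and split. The lifetime becomes two.

In each case the lifetime is at most $\Delta$, and there are $O(N/(\ell\log k)+\ell k)$ vertices, with a hidden constant that does not depend on $c'$ or $C'$. Moreover,
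\[
\frac{\min\{\Delta,n/k\}}{128\,C'}\le\ell\le\frac n{C'k}.
\]
Choosing first $C'$ large and then $c'$ small gives at most $n$ vertices. Padding completes the construction.
\end{proof}

\section{\SW}\label{sec:SW}

We now turn to arbitrary windows. After completing the reduction, we give one algorithm for each of the three regimes and then combine the results.

\subsection{Hardness for All Parameters.}

When $k$ is close to $n$, there is no room for a separate clique in each slot. Sliding windows allow two slots to share one clique.

\begin{theorem}\label{thm:reduction}
There is a constant $c>0$ with the following property. Let $2\le k<n$ and $\Delta\ge2$, and let $H$ have maximum degree at most four and $N$ vertices, where $1\le N\le c\,\Phi(n,k,\Delta)$. In time polynomial in $n+\Delta$ one can construct an instance of \SW\ with $n$ vertices, $k$ colors, window length $\Delta$ and lifetime at most $\Delta+2$, which is a yes-instance if and only if $H$ is 3-colorable.
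\end{theorem}
\begin{proof}
For $k\le n/C'$ this follows from Theorem~\ref{thm:TC}, because $\Phi\le2n\min\{\Delta,n/k\}\log k$. So let $k>n/C'$, and put $\kappa=\min\{k,n-k\}$. Then $\Phi\le(C')^2\kappa\log(1+\kappa)$. Since $\Phi\ge1/c$, taking $c$ small makes $\kappa$ as large as we need.

Let $p$ be the largest prime with $p^{80}\le\kappa/(2C)$. Then $p$ is odd and $\log p=\Omega(\log\kappa)$. Theorem~\ref{thm:core} with $\ell=1$ gives an instance with two slots, $q\le k$ colors, and at most $CN/\log p+\kappa/2$ vertices. This is at most $\kappa$ if $c$ is small. Call these vertices and their edges \emph{old}.

The new lifetime is $\Delta+2$, and the two old slots become the slots $2$ and $\Delta+1$. Each old edge that is active at both of them is also made active at $1$ and $\Delta+2$. Add a clique on $k-q$ new vertices and join it to all old vertices, with all new edges active exactly at $2$ and $\Delta+1$. There are at most $\kappa+k\le n$ vertices, and we add isolated ones to reach $n$.

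($\Rightarrow$): The windows $W_1$ and $W_3$ force the new edges at $2$ and at $\Delta+1$, respectively. So a solution uses at most $q$ colors on the old vertices at each of these slots. Because of $W_2$, it cuts every old edge at one of them. Hence it solves the old instance.

($\Leftarrow$): Use a solution of the old instance at $2$ and $\Delta+1$, and give the clique the other $k-q$ colors. At $1$ and $\Delta+2$, give the old vertices distinct colors, which is possible as $\kappa\le k$. This meets all demands.
\end{proof}

\subsection{Exponential-Time Algorithm and a Lower Bound Assuming SETH.}

A dynamic program that remembers the last $\Delta-1$ colorings has $k^{(\Delta-1)n}$ states, each with $k^n$ successors. We reduce the factor $k^n$ to $2^n$.

\begin{theorem}\label{thm:dp}
\SW\ can be solved in $2^nk^{(\Delta-1)n}(n\Delta)^{O(1)}T$ time.
\end{theorem}
\begin{proof}
For $0\le t\le T-\Delta+1$, let $\mathcal F_t$ be the set of tuples $(\phi_{t+1},\dots,\phi_{t+\Delta-1})$ that extend to a coloring of the slots $[t+\Delta-1]$ meeting all demands in $W_1,\dots,W_t$. The set $\mathcal F_0$ contains all tuples, and the answer is yes if and only if $\mathcal F_{T-\Delta+1}\ne\emptyset$.

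To compute $\mathcal F_t$ from $\mathcal F_{t-1}$, put $t'=t+\Delta-1$ and go through all $k^{(\Delta-2)n}$ colorings $z$ of the slots strictly between $t$ and $t'$. Let $U$ be the set of edges that are active somewhere in $W_t$ and are not cut by $z$. Discard $z$ unless $U\subseteq E_t\cup E_{t'}$. Otherwise define:
\begin{itemize}
\item $X$, the set of all $x\colon V\to[k]$ with $(x,z)\in\mathcal F_{t-1}$ that properly color $U\setminus E_{t'}$;
\item $J$, the graph $(V,U\cap E_t\cap E_{t'})$;
\item $Y$, the set of all $y\colon V\to[k]$ such that, for some $x\in X$, all sets $x^{-1}(a)\cap y^{-1}(b)$ are independent in $J$.
\end{itemize}
Then $(z,y)\in\mathcal F_t$ if and only if $y\in Y$ and $y$ properly colors $U\setminus E_t$. It remains to compute $Y$.

We maintain a set of labelings in which each vertex has either an \emph{old} color in $[k]$ or a \emph{new} color in $[k-1]$. Initially this set is $X$, with all colors old. There is one round for each $(a,b)\in[k]\times[k-1]$. In this round we choose, in every labeling and in every possible way, a set of vertices of old color $a$ that is independent in $J$ (possibly empty), and give it the new color $b$. After the last round we keep the labelings in which every old color class is independent in $J$, and we replace all remaining old colors by the new color $k$.

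The result is exactly $Y$: the set chosen in round $(a,b)$ is $x^{-1}(a)\cap y^{-1}(b)$, and the last step handles $b=k$. In a given round, a labeling together with a chosen set is described by one of $2k$ symbols per vertex, namely $k$ old colors, $k-1$ new colors and ``chosen''. So $Y$ is found in $(2k)^nn^{O(1)}$ time.
\end{proof}

\begin{theorem}\label{thm:seth}
Fix $k,\Delta\ge2$ and $0<\varepsilon<1$. Unless SETH fails, \SW\ with $k$ colors and window length $\Delta$ cannot be solved in $(k^{\Delta-1}-\varepsilon)^n(nT)^{O(1)}$ time.
\end{theorem}
\begin{proof}
We reduce from the following problem. Given $N$ variables over $[k]$ and a list of \emph{forbidden} partial assignments, is there an assignment that extends none of them? For every $\delta>0$, SETH excludes a running time of $k^{(1-\delta)N}$ times a polynomial in the input size. Indeed, for a large constant $b$, encode each group of $\lfloor b\log k\rfloor$ Boolean variables by $b$ variables over $[k]$, using a surjection. A clause of width $w$ then becomes at most $k^{wb}$ forbidden partial assignments, and $b\log k/\lfloor b\log k\rfloor$ tends to $1$ as $b$ grows.

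Put $D=\Delta-1$. By adding unused variables we may assume that $D$ divides $N$. We construct an equivalent instance with $N/D+O_{k,\Delta}(1)$ vertices and polynomial lifetime, which proves the theorem.

\medskip\emph{Lists:} For each residue $i$ modulo $\Delta$, add a $k$-clique that is active exactly at the slots congruent to $i$. Its edges are forced, so we may assume that its $j$th vertex has color $j$ at these slots. To forbid color $j$ for another vertex at such a slot, we activate the edge to the $j$th clique vertex there. Each of these edges is active at most once per window, so it is forced whenever it is active. Thus we can prescribe a list of colors for every other vertex at every slot.

\medskip\emph{Memory gadget:} Add $N/D$ \emph{data vertices}, and identify $[k]$ with $\mathbb Z_k$. Consider the sequences $\sigma\colon[T]\to\mathbb Z_k$ for which $\sigma(t+D)-\sigma(t)$ is a nonzero constant. There are $(k-1)k^D$ of them. For each one, add a vertex with list $\{\sigma(t)\}$ at every slot $t$, and join it to all data vertices by edges that are always active.

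On any window, these sequences run through exactly those $\Delta$-tuples whose first and last entries differ. So the demands of the new edges are met if and only if the colors of every data vertex have period $D$. We identify the $N$ variables with the pairs $(v,i)$, where $v$ is a data vertex and $i\in\mathbb Z_D$. The value of $(v,i)$ is the color of $v$ at the slots congruent to $i$ modulo $D$.

\medskip\emph{Test gadget:} Add a vertex $u$ with list $\{1,2\}$ at all slots. For the forbidden assignments reserve pairwise disjoint intervals $[t_0,t_0+N]\subseteq[\Delta+1,T-\Delta]$, one for each; this determines a polynomial value of $T$. Consider the interval of a forbidden assignment $\pi$. Restrict the list of $u$ to $\{1\}$ at $t_0$ and to $\{2\}$ at $t_0+N$. Match the slots $t\in[t_0+1,t_0+N]$ bijectively with the variables $(v,i)$ so that $t\equiv i\pmod D$. Call $t$ \emph{good} if $\pi$ assigns a value to its variable and the stored value is a different one.

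For each such slot $t$, with variable $(v,i)$, we use two helper vertices $y$ and $y'$. Give $y$ the list $\{1\}$ at $t-1$ and the list $\{1,2\}$ at $t$. Then do the following at slot $t$ only.
\begin{itemize}
\item If $\pi$ does not assign the variable, restrict the list of $y$ to $\{2\}$.
\item If $\pi$ assigns it the value $1$, join $y$ to $v$.
\item If $\pi$ assigns it a value $a\ne1$, give $y'$ the list $\{1,a\}$ and join $y'$ to $y$ and to $v$.
\end{itemize}
In each case $y$ can take color $1$ at $t$ if and only if $t$ is good, and it can take color $2$ if $t$ is not good.

Finally, make $\{u,y\}$ active at $t-\Delta$, $t-1$, $t$ and $t+\Delta-1$. At the two outer slots $y$ has no other constraint, so the edge can be cut there. A window that contains exactly one of $t-1$ and $t$ contains an outer slot, and a window that contains both contains no outer slot. Hence this edge imposes exactly the condition
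\begin{equation}\label{eq:gate}
\phi_{t-1}(u)\ne1\quad\text{or}\quad\phi_t(u)\ne\phi_t(y).
\end{equation}
We use $4\Delta$ pairs of helpers in total, and slot $t$ uses pair number $t\bmod4\Delta$. No window meets two uses of the same pair, so the uses do not interfere.

\medskip($\Rightarrow$): In a solution, $u$ changes from color $1$ to color $2$ at some slot $t$ of each interval. By~\eqref{eq:gate} we have $\phi_t(y)=1$, so $t$ is good. Thus the stored assignment extends no forbidden one.

($\Leftarrow$): Store an assignment that extends no forbidden one. Each interval then has a good slot. Give $y$ color $1$ at good slots and color $2$ at the others. Let $u$ have color $1$ before the first good slot of the interval and color $2$ from then on. Condition~\eqref{eq:gate} holds throughout.
\end{proof}

\subsection{Fixed-Parameter Tractability.}

We now remove the dependence on $\Delta$. Let $B$ be an interval of slots. The \emph{profile} of a coloring of $B$ is the pair $(f,l)$, where $f(e)$ and $l(e)$ are the first and the last slot of $B$ at which the edge $e$ is cut. If $e$ is not cut, put $f(e)=\infty$ and $l(e)=-\infty$. A profile $(f',l')$ \emph{dominates} $(f,l)$ if $f'(e)\le f(e)$ and $l'(e)\ge l(e)$ for all $e$. There may be $|B|^{\Omega(m)}$ profiles, but few of them are maximal.

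\begin{lemma}\label{lem:profiles}
In $k^{n+O(m/k)}n^{O(1)}|B|$ time one can compute a set $\mathcal C_B$ of $k^{O(m/k)}$ colorings of $B$ such that the profile of every $k$-coloring of $B$ is dominated by the profile of a member of $\mathcal C_B$.
\end{lemma}
\begin{proof}
Let $\phi$ be a coloring of $B$ whose profile $(f,l)$ is maximal under domination. For $t\in B$ put
\[
L_t=\{e\in E_t: t\le f(e)\text{ or }t\ge l(e)\},\qquad S_t=\{e\in E_t: t=f(e)\text{ or }t=l(e)\}.
\]
The edges of $L_t$ that are cut at $t$ are exactly those of $S_t$, and $\sum_t|S_t|\le2m$. Call a pair $(v,t)$ \emph{blocked} if $v$ is incident with an edge of $L_t\setminus S_t$.

If $(v,t)$ is blocked, then $v$ is incident with at least $k-1$ edges of $S_t$. Otherwise some color other than $\phi_t(v)$ appears on no $S_t$-neighbor of $v$. Recoloring $v$ at $t$ with this color keeps all of $S_t$ cut and also cuts an edge of $L_t\setminus S_t$. This strictly improves the profile, which is impossible. Summing the degrees in the graphs $(V,S_t)$ and using $k\ge2$, we obtain two bounds:
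\begin{itemize}
\item at most $b=\lfloor4m/(k-1)\rfloor$ pairs $(v,t)$ are blocked;
\item for at most $4m$ pairs $(v,t)$ the vertex $v$ is incident with an edge of $L_t$.
\end{itemize}

We encode $f$ by a string. Put $L_t'=\{e\in E_t:t\le f(e)\}\subseteq L_t$. Go through the slots $t$ in increasing order, and for each $t$ go through the vertices $v$ incident with $L'_t$ in a fixed order. Write $\phi_t(v)$ if $(v,t)$ is blocked, and $0$ otherwise. Pad with zeros to length $4m$.

The string determines $f$, without any knowledge of $l$. Indeed, suppose that we already know the edges with $f(e)<t$. Then we know $L'_t$, and hence which of the next symbols belongs to which vertex. An edge of $L'_t$ is not cut at $t$ if and only if its endpoints have the same nonzero symbol. So we learn the edges with $f(e)=t$. By symmetry, $l$ is determined by a string of the same kind, written in decreasing order of time. The number of strings of length $4m$ over $\{0,\dots,k\}$ with at most $b$ nonzero symbols is
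\[
\sum_{j\le b}\binom{4m}jk^j\le k^{2b}\sum_{j}\binom{4m}jk^{-j}=k^{2b}\Bigl(1+\frac1k\Bigr)^{4m}=k^{O(m/k)} .
\]

The algorithm enumerates all pairs of such strings and decodes them into pairs $(f,l)$, discarding a string if it runs out of symbols. For each $t\in B$ it searches for a proper $k$-coloring of $(V,S_t)$ by trying all $k^n$ maps. If it succeeds for all $t$, it adds the resulting coloring to $\mathcal C_B$. For the pair of strings of a maximal profile it does succeed, and the resulting coloring has a profile that dominates $(f,l)$. Since every profile is dominated by a maximal one, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:edges}
\SW\ can be solved in $k^{O(m/k)}n^{O(1)}T$ time.
\end{theorem}
\begin{proof}
A vertex of degree less than $k$ in $G$ can be colored last in every slot so that all its active edges are cut. We delete such vertices repeatedly. If any vertices remain, their number is at most $2m/k$, so the factor $k^n$ in Lemma~\ref{lem:profiles} is $k^{O(m/k)}$.

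Partition $[T]$ into consecutive blocks $B_1,B_2,\dots$ of $\Delta$ slots, the last of which may be shorter. Each window $[a,a']$ consists of a suffix of some block $B_i$ and a possibly empty prefix of $B_{i+1}$. An edge $e$ is cut in this window if and only if $l(e)\ge a$ in the profile on $B_i$, or $f(e)\le a'$ in the profile on $B_{i+1}$. Hence a solution stays a solution if we replace its coloring of a block by one with a dominating profile. So we may assume that it uses a member of $\mathcal C_{B_i}$ on every block $B_i$.

If there is only one block, we test the members of $\mathcal C_{B_1}$. Otherwise, we draw an arc from a member of $\mathcal C_{B_i}$ to a member of $\mathcal C_{B_{i+1}}$ if together they meet all demands whose windows lie in $B_i\cup B_{i+1}$. This test takes $n^{O(1)}\Delta$ time. A solution exists if and only if some path leads from the first layer to the last. There are $O(T/\Delta)$ layers, each of size $k^{O(m/k)}$.
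\end{proof}

\begin{cor}\label{cor:n2}
For all $k$ and $\Delta$, \SW\ can be solved in $2^{O(m)}n^{O(1)}T$ time. In particular, it can be solved in $2^{O(n^2)}T$ time, and in $2^{O(n)}T$ time if $G$ is planar.
\end{cor}

\subsection{Almost as Many Colors as Vertices.}

When $k$ is close to $n$, only a few slots can be difficult, and each of them has only a few relevant colorings.

\begin{theorem}\label{thm:many}
If $k\ge n/2$ and $s=n-k$, then \SW\ can be solved in $(s+1)^{O(s)}n^{O(1)}T$ time.
\end{theorem}
\begin{proof}
If $n<72s$, we use Theorem~\ref{thm:edges}, noting that $m/k\le n$. So let $n\ge72s$.

We regard the coloring of a slot as a partition of $V$. Refining a partition does no harm, so we only consider partitions into exactly $n-s$ classes. The \emph{support} of such a partition is the union of its classes of size at least two. It has at most $2s$ vertices.

Let $A_t$ be the graph on $V$ formed by all pairs that are not edges forced at $t$. In a solution, every class at slot $t$ is a clique of $A_t$. Compute a maximal matching $M_t$ of $A_t$. Call $t$ \emph{tight} if $|M_t|<12s$, and \emph{loose} otherwise. For tight $t$, the set $Z_t$ of matched vertices is a vertex cover of $A_t$ of size at most $24s-2$.

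A window contains at most two tight slots. To see this, suppose that it contains tight slots $t_1<t_2<t_3$. Two vertices outside $Z_{t_1}\cup Z_{t_2}\cup Z_{t_3}$ form an edge that is forced at all three. The window that forces it at $t_2$ lies strictly between $t_1$ and $t_3$, which is impossible as $t_3-t_1<\Delta$. Call two distinct slots \emph{close} if they lie in a common window. It follows that each slot is close to at most four tight slots.

A demand $(e,W)$ is \emph{tight} if all slots of $W\cap\lambda(e)$ are tight. A \emph{skeleton} gives every tight slot $t$ a partition of $V$ into $n-s$ cliques of $A_t$, so that all tight demands are met.

\begin{claim}\label{claim:skeleton}
A solution exists if and only if a skeleton exists.
\end{claim}
\begin{proofofclaim}
A solution restricts to a skeleton. Conversely, fix a skeleton. For each loose slot $t$, delete from $M_t$ all pairs that meet the support at a close tight slot. At most $8s$ pairs are deleted, so we can select $s$ disjoint groups of four remaining pairs.

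Form a graph whose vertices are the $(e,t)$ with $e$ in a group of $t$. Join $(e,t)$ to $(e,t')$ if $e\in E$ and $t,t'$ are consecutive elements of $\lambda(e)$. This graph has maximum degree at most two. By Lemma~\ref{lem:haxell} we can choose one element from each group so that no two chosen elements are adjacent. At a loose slot, let the classes be its $s$ chosen pairs and $n-2s$ singletons.

Consider a demand $(e,W)$ that is not tight, and a loose slot $t\in W\cap\lambda(e)$. If $e$ is not chosen at $t$, it is cut there. Otherwise $e$ is not forced at $t$, so $W$ contains a predecessor or successor $t'$ of $t$ in $\lambda(e)$. If $t'$ is loose, then $e$ is not chosen at $t'$. If $t'$ is tight, then $e$ avoids the support at $t'$. In both cases $e$ is cut at $t'$.
\end{proofofclaim}

Let $t$ be tight. A clique of $A_t$ has at most one vertex outside $Z_t$. For nonempty $S\subseteq Z_t$, let $R_t(S)$ consist of the first $10s$ vertices outside $Z_t$ that are adjacent in $A_t$ to all of $S$, or of all such vertices if there are fewer. Call a class $S\cup\{v\}$ at slot $t$ \emph{irregular} if $\emptyset\ne S\subseteq Z_t$ and $v\notin Z_t\cup R_t(S)$.

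\begin{claim}\label{claim:regular}
If a skeleton exists, then there is one without irregular classes.
\end{claim}
\begin{proofofclaim}
Suppose that $S\cup\{v\}$ is irregular at $t$. Then $|R_t(S)|=10s$. The supports at $t$ and at the close tight slots together have at most $10s$ vertices, and one of them is $v\notin R_t(S)$. So some $v'\in R_t(S)$ lies in none of these supports. Exchange $v$ and $v'$ at slot $t$.

An edge $e$ that ceases to be cut at $t$ joins $v'$ to $S$, so it is not forced at $t$. Any tight demand $(e,W)$ with $t\in W$ therefore contains another slot of $\lambda(e)$. That slot is tight and close to $t$, so $v'$ is a singleton there and $e$ is cut. We thus obtain a skeleton with fewer irregular classes.
\end{proofofclaim}

A partition without irregular classes is specified by a partition of $Z_t$ and, for each part $S$, at most one vertex of $R_t(S)$. So we can list all $(s+1)^{O(s)}$ candidates for each tight slot. For each tight demand $(e,W)$, the set $W\cap\lambda(e)$ is either one tight slot or two tight slots with no tight slot between them. These sets and the graphs $A_t$ are found by sliding a window over the input once. A dynamic program over the tight slots, in order of time, now decides whether a skeleton exists within the stated time.
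\end{proof}

\subsection{The Optimal Exponent Assuming ETH.}

To state a lower bound for a prescribed number of colors and window length, we let both depend on $n$. Call functions $k(n)$ and $\Delta(n)$ \emph{admissible} if they are computable in time polynomial in $n$, satisfy $2\le k(n)<n$ and $2\le\Delta(n)\le n^{O(1)}$ for large $n$, and if $\varphi(n)=\Phi(n,k(n),\Delta(n))$ satisfies
\[
\varphi(n+1)=O(\varphi(n))\qquad\text{and}\qquad\varphi(n)=\omega(\log n).
\]
The first condition excludes jumps. The second is natural because the algorithm below is polynomial when $\varphi(n)=O(\log n)$.

\begin{theorem}\label{thm:main}
\SW\ can be solved in $2^{O(\Phi(n,k,\Delta))}n^{O(1)}T$ time. Unless ETH fails, for no admissible $k(n)$ and $\Delta(n)$ can it be solved in $2^{o(\varphi(n))}(nT)^{O(1)}$ time on the instances with $k=k(n)$ and $\Delta=\Delta(n)$, even if $T\le\Delta+2$.
\end{theorem}
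\begin{proof}
If $k<n/2$, then $\Phi\ge\frac n2\min\{\Delta,n/k\}\log k$, and we run the faster of the algorithms of Theorems~\ref{thm:dp} and~\ref{thm:edges}. If $k\ge n/2$, then $\Phi\ge(n-k)\log(n-k+1)$, and we use Theorem~\ref{thm:many}.

For the lower bound, let $H$ have maximum degree at most four and $N$ vertices, with $N$ large. Take the least $n$ with $c\,\varphi(n)\ge N$. Admissibility gives $\varphi(n)=O(N)$ and $\log n=o(N)$. So the reduction of Theorem~\ref{thm:reduction} takes $2^{o(N)}$ time, and so would the supposed algorithm. This contradicts Lemma~\ref{lem:eth}.
\end{proof}

For $k\le n/C'$ the hard instances come from Theorem~\ref{thm:TC} and have a single window. Two choices of parameters give the following.

\begin{cor}
Unless ETH fails, \TC\ has no $2^{o(n^2)}$-time algorithm for $k=2$ and $T=n$, and no $2^{o(n\log n)}$-time algorithm for $k=\lfloor\sqrt n\rfloor$ and $T=2$.
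\end{cor}

\section{Conclusion}

Under ETH, the optimal exponent for \SW\ is $\Theta(\Phi(n,k,\Delta))$. For $k\le n/2$ it grows linearly with the window length until $\Delta$ reaches $n/k$, and longer windows make the problem no harder. We have not determined the exact base of the exponential for fixed $k$ and $\Delta$. Assuming SETH, Theorems~\ref{thm:dp} and~\ref{thm:seth} place it between $k^{\Delta-1}$ and $2k^{\Delta-1}$, and it would be interesting to close this factor of two. Our results also leave open the question from~\cite{MMZ} whether the number of colors can be approximated within an additive error of one in fixed-parameter time for a parameter smaller than the vertex cover number.

\end{document}
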